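# Connected Components of Super-Brownian Motion in Dimensions Two and Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the closed support of super-Brownian motion at a positive time. It is totally disconnected in dimensions four and higher, and an old question of Dawson asks whether the same holds in dimensions two and three. In dimension three, Tribe proved that at a fixed time the points lying in nontrivial components carry no mass.

In this paper, we prove that Tribe's theorem has no exceptional times, and that it can be improved to a gap in dimension. Almost surely, at all positive times, the union of the nontrivial components has packing dimension at most $2-\eta$, for a universal $\eta>0$. In the plane, we prove that at a fixed time either every component is a point or countably many components carry all the mass. The planar analogue of Tribe's theorem is therefore equivalent to total disconnectedness. We do not settle Dawson's question itself.

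MSC2020 subject classifications: primary 60J68; secondary 60J80, 60G57, 60K35, 28A80.

## 1 Introduction

In this paper, we study the topology of the set occupied by a critical branching population in its scaling limit. Let $(X_t)$ be a super-Brownian motion in $\mathbb R^d$, with $d\ge2$. Before extinction, its closed support $S(X_t)$ is a compact set of dimension two. A connected component of $S(X_t)$ is called *nontrivial* if it has more than one point, and we write $A_t$ for the union of the nontrivial components. Our goal is to determine how large $A_t$ can be.

When $d\ge4$, the set $A_t$ is a.s. empty for each fixed $t>0$, because the supports of distinct families do not meet [13, Section III.6]. They do meet when $d=2$ or $3$, and in these dimensions the problem, posed by Dawson, has been open for more than thirty years [14]. The main result in dimension three is due to Tribe [16], who showed that $X_t(A_t)=0$ a.s. for each fixed $t$. Abraham [1] gave another proof and an extension to exit measures, and Delmas [7] treated general branching mechanisms in high dimension. These results allow $A_t$ to have full dimension when $d=3$, and to have positive mass at exceptional times. They say nothing about the plane.

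More recently, Perkins and Sénizergues [14] studied a related model built on nested cubes. Their results point to total disconnectedness for $d=3$ and to nontrivial components for $d=2$. Another related model is Mandelbrot percolation, for which Chayes, Chayes and Durrett [4] showed that the transition from dust to large connected sets is abrupt.

We first recall in Section 2 the description of $X_t$ by Brownian motions indexed by time-changed pure-birth trees. That section ends with a zero-one law for total disconnectedness (Proposition 2.5).

Section 3 deals with dimension three. Theorem 3.1 states that a.s., for all $t>0$, the packing dimension of $A_t$ is at most $2-\eta$ and $X_t(A_t)=0$. The idea of separating a typical particle from its distant relatives is due to Tribe. We show that the number of scales needed to achieve this has an exponential tail (Proposition 3.2). A concentration argument then makes the resulting covering bound uniform in time.

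Section 4 deals with the plane. Theorem 4.1 shows that if nontrivial components exist at all, then countably many of them carry $X_t$. Thus, to answer Dawson's question positively in both dimensions, it would be enough to show that every component of the planar support has zero mass. We do not know which planar alternative holds, nor whether $A_t$ is empty when $d=3$. Two analytic estimates are proved in the Appendix.

## 2 Preliminaries and Construction

We write $B(x,r)$ for the closed ball, $F^r$ for the closed $r$-neighborhood of a set $F$, and $P_t$ for the Brownian semigroup. A *continuum* is a nonempty compact connected set. The letters $c,C$ denote positive constants which may change from line to line.

### 2.1 Super-Brownian Motion

Let $X_0$ be a finite measure. We use the normalization
$$\mathbb E\,e^{-\langle X_t,f\rangle}=e^{-\langle X_0,v_t\rangle},\qquad \partial_tv=\tfrac12\Delta v-v^2,\quad v_0=f .$$
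Two classical path properties will be needed.

**(P1)** Almost surely there is $\delta>0$ such that, for all $s\ge0$ and $0<u<\delta$, every point of $S(X_{s+u})$ is within $3\sqrt{u\log(1/u)}$ of $S(X_s)$. See [5] and [13, Section III.1].

**(P2)** Let $d\ge2$, $0<a<b$ and $\varepsilon>0$. Almost surely, for all sufficiently small $r$, we have $X_t(B(x,r))\le r^{2-\varepsilon}$ for all $x\in\mathbb R^d$ and $t\in[a,b]$. See [3] and [13, Section III.3].

### 2.2 Clusters

**Definition 2.1.** A **cluster of age $t$ rooted at $x$** is the following particle system. Time is measured by a *depth* $h$ which decreases from $t$ to $0$. One particle starts from $x$ at depth $t$. Particles move as independent Brownian motions, and each splits in two at rate $dh/h$. Thus a particle born at depth $h$ splits at depth $hU$, where $U$ is uniform on $(0,1)$.

The boundary $\{0,1\}^{\mathbb N}$ of the genealogical tree carries a measure $\ell$. It gives the descendants of a particle $u$ the mass $\lim_{h\to0}hN_u(h)$, where $N_u(h)$ is their number at depth $h$. Let $\pi(\xi)$ be the limit of the positions along the ray $\xi$. The **measure** and the **support** of the cluster are
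$$Y=\ell\circ\pi^{-1},\qquad S=\pi(\{0,1\}^{\mathbb N}).$$
We denote the law of the cluster by $Q_{t,x}$.

This measured tree is the coalescent point process with intensity $dh/h^2$, by Duchamps and Lambert [8, Section 5], and hence a sphere of the Brownian tree [15]. The classical cluster decomposition [6, 12] then reads as follows. Given the past up to time $s$,

$$\begin{gathered}X_{s+t}\text{ is the sum of the measures of the clusters of a Poisson process}\\ \text{with intensity }t^{-1}\textstyle\int X_s(dx)\,Q_{t,x}.\end{gathered}\tag{1}$$

In particular $S(X_{s+t})$ is a finite union of supports of clusters.

The descendants of a particle $u$ observed at depth $h$ form a cluster of age $h$. We write $z_u$ for its root and $S_u$ for its support. We define $\varrho_u$ so that $\varrho_u\sqrt h$ is the supremum of the distances from $z_u$ to the positions of these descendants. By scaling, $\varrho_u$ is distributed as the corresponding variable $\varrho$ under $Q_{1,0}$.

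**Lemma 2.2.** *The variable $\varrho$ has moments of all orders, and $\pi$ is a.s. continuous.*

*Proof.* Let $\Delta_n$ be the largest displacement of a particle of generation $n$ during its life. There are $2^n$ such particles, each born at a depth which is a product of $n$ independent uniform variables. Hence
$$\mathbb E\,\Delta_n^p\le C_p\Big(\frac{2}{1+p/2}\Big)^n .$$
For $p>2$, the series $\sum_n\Delta_n$ therefore converges a.s. and in $L^p$. Both claims follow. ∎

**Lemma 2.3.** *Let $d=3$. For every finite measure $\mu$, every $y$ and all $0<r<\sqrt t$,*
$$t^{-1}\int\mu(dx)\,Q_{t,x}\big(S\cap B(y,r)\ne\varnothing\big)\le C\,r\,\|\mu P_{t-r^2}\|_\infty .$$
*In particular, $Q_{t,x}(S\cap B(y,r)\neq\varnothing)\le Cr/\sqrt t$ for all $x,y$ and all $r,t>0$.*

*Proof.* If $S$ meets the ball, some particle $u$ at depth $r^2$ has $|z_u-y|\le r(1+\varrho_u)$. After integration against $t^{-1}\mu(dx)$, the mean density of particles at that depth is $r^{-2}\mu P_{t-r^2}$. The left-hand side is thus at most
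$$r^{-2}\,\|\mu P_{t-r^2}\|_\infty\cdot\tfrac43\pi r^3\,\mathbb E(1+\varrho)^3 .$$
For the second claim, take $\mu=\delta_x$ when $r^2\le t/2$. The other case is trivial. ∎

### 2.3 The Spine

For $0\le h<1$, let $\widehat{\mathbb P}_h$ be the law of the following system. A Brownian *spine* runs from the origin at depth $1$ down to depth $h$, and $Z_s$ denotes its position at depth $s$. At the atoms $s$ of a Poisson process of intensity $2\,ds/s$ on $(h,1)$, independent *side clusters* with laws $Q_{s,Z_s}$ are attached. If $h>0$, the spine ends with a distinguished particle $v$, which starts an independent *terminal cluster* with law $Q_{h,Z_h}$.

We use the classical many-to-one and Palm formulas in the following form; see [6].

**Proposition 2.4.** *(i) Let $h>0$, and let $F\ge0$ be a function of a cluster with a distinguished particle at depth $h$. Then*
$$Q_{1,0}\Big[\sum_{v\text{ at depth }h}F(v)\Big]=h^{-1}\,\widehat{\mathbb E}_h[F].$$

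*(ii) For $F\ge0$,*
$$Q_{1,0}\Big[\int Y(dx)\,F(x,S)\Big]=\widehat{\mathbb E}_0\big[F(Z_0,\widehat S)\big],$$
*where $\widehat S$ is the union of $\{Z_0\}$ and the supports of the side clusters.*

### 2.4 A Zero-One Law

Let $q_d$ be the probability that the support of a cluster in $\mathbb R^d$ is totally disconnected. It does not depend on the age or the root.

**Proposition 2.5.** *We have $q_d\in\{0,1\}$ and $q_2\le q_3$. For fixed $t>0$, the set $A_t$ is a.s. empty if $q_d=1$, and a.s. nonempty on $\{X_t\ne0\}$ if $q_d=0$.*

*Proof.* A finite union of compact sets is totally disconnected if and only if each of them is, by the sum theorem for dimension zero [11]. Splitting a cluster at its first branching gives $q_d=q_d^2$, and (1) gives the statement on $A_t$.

The projections of a three-dimensional cluster on the coordinate planes are planar clusters. A nontrivial continuum has a nontrivial projection on one of these planes, so $q_2\le q_3$. ∎

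## 3 Nontrivial Components in Dimension Three

**Theorem 3.1.** *Let $d=3$. There is a universal constant $\eta>0$ such that almost surely, for all $t>0$,*
$$\dim_{\mathrm P}A_t\le2-\eta\qquad\text{and}\qquad X_t(A_t)=0 .$$
*More precisely, for all $t,\delta>0$, the union of the components of $S(X_t)$ of diameter at least $\delta$ has upper box dimension at most $2-\eta$.*

### 3.1 Separation Along a Lineage

Fix a constant $K$, to be chosen below, and consider a cluster of age $1$. A particle $v$ at depth $4^{-j}$ is called **screened** if there is an integer $n\in[j/2,j]$ such that its ancestor $u$ at depth $4^{-n}$ satisfies

- $\varrho_u\le K$;
- $S_w\cap B(z_u,(K+3)2^{-n})=\varnothing$ for every other particle $w$ at depth $4^{-n}$.

The definition extends to clusters of any age by scaling.

**Proposition 3.2.** *One can choose $K$ and $\kappa\in(0,1/2]$ so that, for all $j\ge1$,*
$$\widehat{\mathbb E}_{4^{-j}}\big[(1+\varrho_v)^3\,;\ v\text{ is not screened}\big]\le C\,2^{-\kappa j}.$$

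*Proof.* By Lemma 2.2 and the Cauchy–Schwarz inequality, it is enough to show that the probability that $v$ is not screened decays exponentially in $j$. For $0\le k<j$, we call *block $k$* the family of side clusters attached at depths in $(4^{-k-1},4^{-k}]$.

**Most ancestors have a small radius.** Let $2^{-k}R_k$ be the supremum of the distances from $Z_{4^{-k}}$ to the spine over this range of depths and to the particles of block $k$. Put $R_j=\varrho_v$. The variables $R_0,\dots,R_j$ are independent, and their means are bounded by a constant $\bar R$. The spine particle at depth $4^{-n}$ has normalized radius at most
$$G_n=\sum_{k=n}^j2^{n-k}R_k .$$
Call $n\in[j/2,j]$ *good* if $G_n\le K$. This holds if $R_k\le\frac K4(3/2)^{k-n}$ for all $k\ge n$. So the number of indices in $[j/2,j]$ that are not good is at most $\sum_kD_k$, where
$$D_k=\#\big\{i\ge0:\ R_k>\tfrac K4(3/2)^i\big\}.$$
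We have $(3/2)^{D_k}\le1+6R_k/K$. Choose $K$ with $1+6\bar R/K\le(3/2)^{1/8}$. Markov's inequality gives
$$\widehat{\mathbb P}(\text{fewer than }j/4\text{ indices are good})\le(3/2)^{-j/4+(j+1)/8}.\tag{2}$$

**Successive attempts.** Let $\mathcal F_n$ be generated by the whole spine, the terminal cluster and the blocks $k\ge n$. These $\sigma$-fields increase as $n$ decreases, and $G_n$ is $\mathcal F_n$-measurable.

Say that $n$ *fails* if the support of a cluster in some block $k<n$ meets $B(Z_{4^{-n}},(K+3)2^{-n})$. In that case, let $\phi(n)$ be the largest such $k$. If some good index does not fail, then $v$ is screened.

Given $\mathcal F_n$, the numbers of such clusters in the blocks $k<n$ are independent Poisson variables. By Lemma 2.3, their means are at most $C_1 2^{k-n}$, where $C_1$ depends only on $K$. Hence $n$ fails with conditional probability at most $1-e^{-C_1}$.

For $\theta\in(1,2)$, put $\chi_n=\theta^{\,n-\phi(n)}$ if $n$ fails, and $\chi_n=0$ otherwise. Then
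$$\widehat{\mathbb E}[\chi_n\mid\mathcal F_n]\le1-e^{-C_1}+C_1\sum_{i\ge1}(\theta^i-1)2^{-i}.$$
Fix $\theta>1$ so close to $1$ that the right-hand side is at most $1$.

Let $n_1$ be the largest good index. If $n_i$ fails, let $n_{i+1}$ be the largest good index not exceeding $\phi(n_i)$. Stop when an index does not fail, or when no good index is left. The event $\{n_{i+1}=n\}$ belongs to $\mathcal F_n$, and on this event $\chi_{n_1},\dots,\chi_{n_i}$ are $\mathcal F_n$-measurable. Successive conditioning therefore gives
$$\widehat{\mathbb E}\prod_i\chi_{n_i}\le1 .$$

If $v$ is not screened, then every $n_i$ fails, and the intervals $(\phi(n_i),n_i]$ cover all the good indices. If there are at least $j/4$ good indices, the product is then at least $\theta^{j/4}$. This has probability at most $\theta^{-j/4}$. Together with (2), this proves the exponential decay. ∎

### 3.2 A Covering Estimate

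Put $\varepsilon=\kappa/36$. For a large integer $j$, set
$$r=2^{-10j},\qquad R=2^{-9j}.$$
For a compact set $F$, let $\mathcal N(F)$ be the number of closed dyadic cubes of side $r$ that meet a component of $F^r$ of diameter at least $R$. This is a nondecreasing function of $F$.

**Proposition 3.3.** *Let $\mu$ be a measure such that*
$$\mu(\mathbb R^3)\le R^{-\varepsilon},\qquad \sup_x\mu(B(x,R))\le R^{2-\varepsilon}.\tag{3}$$
*Let $F$ be the support at time $R^2$ of a super-Brownian motion started from $\mu$. There is a universal $C_2$ such that, for all sufficiently large $j$ and uniformly in $\mu$,*
$$\mathbb P\big(\mathcal N(F)>C_2\,2^{(20-\kappa/2)j}\big)\le r^3 .$$

*Proof.* By (1), $F$ is the union of the supports of a Poisson family of clusters of age $R^2$. Their mean number is at most $R^{-2-\varepsilon}\le2^{19j}$.

**The mean.** Let $v$ be a particle at depth $r^2=R^24^{-j}$, and set
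$$B_v=B\big(z_v,(2K+3)2^{-j/2}R\big).$$
Suppose that $v$ is screened in its own cluster, through an ancestor $u$ at depth $R^24^{-n}$, and that the support of no other cluster meets $B_v$. The ball $B_v$ contains $B(z_u,(K+3)2^{-n}R)$, and $r\le2^{-n}R$. Thus $S_u^r$ lies in $B(z_u,(K+1)2^{-n}R)$, while the rest of $F^r$ is at distance at least $(K+2)2^{-n}R$ from $z_u$. For large $j$, every component of $F^r$ meeting $S_v^r$ therefore has diameter less than $R$.

For any $v$, the set $S_v^r$ meets at most $C(1+\varrho_v)^3$ cubes. So $\mathcal N(F)$ is at most $C\sum(1+\varrho_v)^3$, where the sum runs over the particles that violate one of the two conditions above.

By Mecke's formula, the clusters other than that of $v$ form an independent Poisson family with the same intensity. By (3), we have $\|\mu P_s\|_\infty\le CR^{-1-\varepsilon}$ for $R^2/2\le s\le R^2$. Lemma 2.3 then bounds the probability that one of these clusters meets $B_v$ by $C2^{-j/2}R^{-\varepsilon}$. Propositions 2.4(i) and 3.2 now give
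$$\mathbb E\,\mathcal N(F)\le C\,\frac{\mu(\mathbb R^3)}{r^2}\big(2^{-\kappa j}+2^{-j/2}R^{-\varepsilon}\big)\le C\,2^{(20-\kappa/2)j},\tag{4}$$
because $R^{-2\varepsilon}=2^{\kappa j/2}$.

**Concentration.** Let $F'$ be the union of the supports of those clusters whose normalized radius is at most $2^j$. By Lemma 2.2,
$$\mathbb P(F'\ne F)\le2^{19j}\,2^{-50j}\,\mathbb E\varrho^{50}=o(r^3).\tag{5}$$

A point $x$ lies in a component of $(F')^r$ of diameter at least $R$ if and only if it lies in such a component of $(F')^r\cap B(x,R)$. Indeed, a continuum through $x$ which leaves this ball contains a subcontinuum joining $x$ to the sphere inside the ball. Adding one cluster can therefore affect only the cubes within distance $C2^jR$ of its root. So it changes $\mathcal N(F')$ by at most $D=C2^{6j}$.

We use Wu's inequality [17, Proposition 3.1]. Let $G$ be a functional of a Poisson process of total intensity at most $\Lambda$, and suppose that adding a point changes $G$ by at most $D$ in absolute value. Then
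$$\mathbb P(G-\mathbb EG>a)\le\exp\Big(-\frac a{2D}\log\Big(1+\frac a{\Lambda D}\Big)\Big).$$
With $G=\mathcal N(F')$ and $a=\Lambda=2^{19j}$, this bound is at most $\exp(-c\,2^{7j})$. Since $\mathbb E\,\mathcal N(F')\le\mathbb E\,\mathcal N(F)$, the result follows from (4) and (5). ∎

### 3.3 All Times Simultaneously

*Proof of Theorem 3.1.* Fix $0<a<b$. For each $j$, consider the multiples $\tau$ of $r^{5/2}$ in $[a/2,b]$. There are $O(r^{-5/2})$ of them.

Apply Proposition 3.3 conditionally on the past up to time $\tau-R^2$. By the Borel–Cantelli lemma, a.s. for all large $j$,
$$\mathcal N(S(X_\tau))\le C_2\,r^{-2+\kappa/20}\tag{6}$$
for every such $\tau$ for which $X_{\tau-R^2}$ satisfies (3). By (P2) and the local boundedness of the total mass, a.s. for all large $j$, condition (3) holds for all of these $\tau$.

Now let $t\in[a,b]$, and let $\tau$ be the last grid time not exceeding $t$. By (P1), for large $j$ we have $S(X_t)\subset S(X_\tau)^r$, uniformly in $t$. Once $R<\delta$, the components of $S(X_t)$ of diameter at least $\delta$ are thus covered by the cubes counted in (6). Their union has upper box dimension at most $2-\eta$, where $\eta=\kappa/20$.

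By (P2) with exponent $\eta/2$, the $X_t$-mass of these cubes is $O(r^{\eta/2})$, which tends to $0$. We conclude by letting $\delta,a\downarrow0$ and $b\uparrow\infty$ along sequences. ∎

## 4 A Dichotomy in the Plane

The proof of Proposition 3.2 uses that only finitely many older clusters come close to a typical particle at a given scale, with a bound independent of the scale. In the plane their number grows as the scale decreases. This has the following consequence.

**Theorem 4.1.** *Let $d=2$. Exactly one of the following statements holds.*

*(a) For every $X_0$ and every $t>0$, the set $S(X_t)$ is a.s. totally disconnected.*

*(b) For every $X_0$ and every $t>0$, the measure $X_t$ is a.s. carried by countably many nontrivial components of $S(X_t)$. Moreover, $X_t$-almost every point is surrounded by arbitrarily small continua belonging to its own component.*

**Corollary 4.2.** *Fix $X_0\ne0$ and $t>0$ in dimension two. The following are equivalent.*

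*(i) Almost surely, $S(X_t)$ is totally disconnected.*

*(ii) Almost surely, $X_t(A_t)=0$.*

*(iii) Almost surely, every nontrivial component of $S(X_t)$ has zero mass.*

*Each of them implies total disconnectedness at fixed times in dimension three.*

*Proof.* Clearly (i) implies (ii), and (ii) implies (iii). Since $X_t\ne0$ with positive probability, (iii) excludes alternative (b), and so implies (i). The last assertion follows from Proposition 2.5. ∎

By Proposition 2.5, alternative (a) is the case $q_2=1$. For the rest of this section we assume $q_2=0$, and we prove (b).

### 4.1 Joining Continua

We use the following elementary fact, which we call the *crossing property*. Let $I,J$ be compact intervals. Suppose that a continuum in $\mathbb R\times J$ has points on both sides of $I\times\mathbb R$, and that a continuum in $I\times\mathbb R$ has points on both sides of $\mathbb R\times J$. Then the two continua meet. Otherwise, small neighborhoods of them would contain disjoint polygonal paths crossing a rectangle in the two directions.

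The next lemma is known; see [2] for a stronger statement.

**Lemma 4.3.** *Let $H,H'$ be planar continua with $a,b\in H$ and $a',b'\in H'$. If $e=b-a$ and $e'=b'-a'$ are linearly independent, then $H-H'$ has positive area.*

*Proof.* Fix $z\in\mathbb R^2$. The sets
$$\bigcup_{|i|\le m}(H+ie)\qquad\text{and}\qquad\bigcup_{|i|\le m}(z+H'+ie')$$
are continua. For large $m$ they meet, by the crossing property in the basis $(e,e')$. Hence $z\in H-H'+\mathbb Ze+\mathbb Ze'$. So countably many translates of $H-H'$ cover the plane. ∎

**Definition 4.4.** A compact set $F$ **frames** a point $x$ at scale $r$ if the following holds for each of the four segments
$$x+[-3r,3r]\times\{\pm r\},\qquad x+\{\pm r\}\times[-3r,3r].$$
The set $F$ contains a continuum which lies within $r/10$ of the segment and comes within $r/10$ of both of its endpoints.

**Proposition 4.5.** *There are constants $c_0,C>0$ with the following property. Take $M$ independent clusters of age $1$, rooted at arbitrary points of $B(0,1)$. Then the union of their supports frames $0$ at scale $1$ with probability at least $1-Ce^{-c_0M}$.*

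*Proof.* Put $\delta=1/40$.

**Selecting a continuum.** Since $q_2=0$, a cluster of law $Q_{1/2,0}$ a.s. contains a nontrivial continuum of diameter at most $\delta$. Select one measurably and write it as $a+H$, with $0\in H$. By conjugating the selection with an independent uniform rotation, we may assume that the law of $(a,H)$ is rotation invariant. Choose $L$ with $\mathbb P(|a|\le L)>0$, and let $\nu$ be the law of $H$ given $|a|\le L$. Then $\nu$ is rotation invariant.

Let $\mathsf m=\mathrm{Leb}\otimes\nu$, and identify a pair $(z,H)$ with the continuum $z+H$. With probability $1/2$, a cluster of age $1$ does not split before depth $1/2$. In that case it is an independent Gaussian translate of a cluster of law $Q_{1/2,0}$, and we apply the selection above. The Gaussian density is bounded below on bounded sets. So there is $c_1>0$ such that each of our $M$ clusters satisfies
$$\mathbb P(\text{a pair in }\mathcal E\text{ is selected})\ge c_1\,\mathsf m(\mathcal E)\tag{7}$$
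for every measurable set $\mathcal E$ of pairs with $z\in[-4,4]^2$.

**Common neighbors.** For a continuum $G$, let
$$N(G)=\{(z,H):\ (z+H)\cap G\ne\varnothing\}.$$
Then $\mathsf m(N(G))=\int\mathrm{Leb}(G-H)\,\nu(dH)$. This is finite, and it is positive for nontrivial $G$, by Lemma 4.3 and rotation invariance.

The map $H\mapsto\mathbf 1_{N(H)}$ is measurable with values in the separable space $L^1(\mathsf m)$. Choose a nontrivial $H_0$ whose image belongs to the support of the image of $\nu$, and put $\beta=\mathsf m(N(H_0))>0$. Then
$$\mathcal A=\{H:\ \|\mathbf 1_{N(H)}-\mathbf 1_{N(H_0)}\|_1\le\beta/8\}$$
satisfies $\nu(\mathcal A)>0$.

Translations act continuously and isometrically on $L^1(\mathsf m)$. So there is $\zeta\in(0,\delta)$ such that
$$\|\mathbf 1_{N(z+H_0)}-\mathbf 1_{N(H_0)}\|_1\le\beta/4\qquad\text{for }|z|\le3\zeta .$$
Consequently,
$$\mathsf m\big(N(z+H)\cap N(z'+H')\big)\ge\beta/2\qquad\text{if }H,H'\in\mathcal A\text{ and }|z-z'|\le3\zeta .\tag{8}$$

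**Following a segment.** Take one of the four segments. Choose points $y_0,\dots,y_J$ on it, from one endpoint to the other, with consecutive distances at most $\zeta$.

Among the first $\lfloor M/2\rfloor$ clusters, look for selected pairs $(z_i,H_i)$ with $|z_i-y_i|\le\zeta$ and $H_i\in\mathcal A$, one for each $i$. By (7), this fails with probability at most $Ce^{-cM}$.

Given these pairs, look among the remaining clusters, for each $i<J$, for a selected continuum meeting both $z_i+H_i$ and $z_{i+1}+H_{i+1}$. By (7) and (8), this also fails with probability at most $Ce^{-cM}$.

The union of the continua so obtained is connected. It lies within $\zeta+2\delta<1/10$ of the segment, and comes within $\zeta$ of both endpoints. A union bound over the four segments ends the proof. ∎

### 4.2 The Population Around a Typical Point

Under $\widehat{\mathbb P}_0$, consider the side clusters attached at depths greater than $4^{-n}$. Let $M_n$ be the number of their particles at depth $4^{-n}$ that lie in $B(Z_0,2^{-n})$.

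**Proposition 4.6.** *For every $c_0>0$, we have $\widehat{\mathbb E}_0\,e^{-c_0M_n}=O(n^{-3/2})$.*

*Proof.* Rescale so that depth $4^{-n}$ becomes $1$. For a cluster of age $s\ge1$, let $M$ be the number of its particles at depth $1$ that lie in $B(0,1)$, and put
$$w_s(x)=Q_{s,x}\big[1-e^{-c_0M}\big].$$
The backward equation of the branching process is
$$\partial_sw=\tfrac12\Delta w+\frac{w-w^2}{s}.$$
Hence $v_s=w_s/s$ solves
$$\partial_sv=\tfrac12\Delta v-v^2,\qquad v_1=(1-e^{-c_0})\mathbf 1_{B(0,1)} .$$

The process $W_s=Z_s-Z_0$ is a Brownian motion started from $0$. The exponential formula for the Poisson process of side clusters gives
$$\widehat{\mathbb E}_0\,e^{-c_0M_n}=\mathbb E\exp\Big(-2\int_1^{4^n}v_s(W_s)\,ds\Big).\tag{9}$$

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^2$. The function $4e^{-|y|^2/2}$ has $\gamma$-mean $2$. By Lemma A.1, there are therefore $\lambda_0>0$ and a smooth, compactly supported $g\ge0$ with $\int g\,d\gamma\ge3/2$, such that
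$$2s\,v_s(y\sqrt s)\ge\frac{g(y)}{\log s}\qquad\text{for all }y\text{ and all }s\ge e^{\lambda_0}.$$
The process $O_\lambda=e^{-\lambda/2}W_{e^\lambda}$ is a stationary Ornstein–Uhlenbeck process. After the substitution $s=e^\lambda$, the quantity (9) is at most
$$\mathbb E\exp\Big(-\int_{\lambda_0}^{n\log4}g(O_\lambda)\,\frac{d\lambda}\lambda\Big).$$
This is $O(n^{-3/2})$ by Lemma A.2. ∎

### 4.3 Components of Positive Mass

*Proof of Theorem 4.1.* Work under $\widehat{\mathbb P}_0$. Given the spine and the positions at depth $4^{-n}$, the $M_n$ particles start independent clusters of age $4^{-n}$. By scaling and Propositions 4.5 and 4.6,
$$\widehat{\mathbb P}_0\big(\widehat S\text{ does not frame }Z_0\text{ at scale }2^{-n}\big)\le Cn^{-3/2}.$$
These probabilities are summable.

Let $F_m$ be the set of points that $S(X_t)$ frames at every scale $2^{-n}$ with $n\ge m$. It is closed, because Hausdorff limits of continua are continua. The Borel–Cantelli lemma, Proposition 2.4(ii) and (1) show that $X_1$ is a.s. carried by $\bigcup_mF_m$ when $t=1$. By scaling, it is enough to treat this case.

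Let $x\in F_m$. At each scale $2^{-n}$ with $n\ge m$, every horizontal continuum of the frame meets both vertical ones, by the crossing property. For the same reason, the horizontal continua at scale $2^{-n-1}$ meet the vertical ones at scale $2^{-n}$. The union of all these continua is thus connected and has $x$ in its closure. It is contained in the component of $x$, which is therefore nontrivial.

Each frame surrounds $x$. Indeed, consider a path from $x$ to infinity, stopped when it first leaves the square of half-side $2^{-n+1}$ centered at $x$. By the crossing property, it meets the continuum of the frame that runs along the side through which it exits.

Finally, let $x,y\in F_m$ with $|x-y|\le2^{-m}$. At scale $2^{-m}$, a horizontal continuum of the frame of $x$ meets a vertical continuum of the frame of $y$. So $x$ and $y$ belong to the same component. Since $F_m$ is bounded, it is covered by finitely many components. Taking the union over $m$ proves (b). ∎

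## A Appendix

### A.1 The Critical Semilinear Heat Equation

The logarithmic decay below is classical [9, 10]. We give a short proof of the lower bound, because its constant is what makes the series in Section 4.3 converge.

**Lemma A.1.** *Let $v$ solve $\partial_sv=\frac12\Delta v-v^2$ on $[1,\infty)\times\mathbb R^2$, with $v_1=b\,\mathbf 1_{B(0,1)}$ and $0<b\le1$. Then, as $s\to\infty$,*
$$s\log s\ \,v_s(y\sqrt s)\ge(2-o(1))\,e^{-|y|^2/2},$$
*locally uniformly in $y$.*

*Proof.* Write $\lambda=\log s$ and $m(s)=\int v_s$. Then $m>0$ and $m'=-\|v_s\|_2^2$.

Since $v_s\le P_{s-1}v_1$, for large $s$ the mass of $v_s$ outside $B(0,\sqrt{6s\log\lambda})$ is at most $\lambda^{-2}$. The Cauchy–Schwarz inequality on this disc gives
$$-\frac{dm}{d\lambda}\ge\frac{(m-\lambda^{-2})_+^2}{6\pi\log\lambda}.$$
If $m(s)\ge8\lambda^{-2}$, then on $[\lambda/2,\lambda]$ the derivative of $1/m$ in this variable is at least $1/(24\pi\log\lambda)$. In all cases, therefore, $m(s)=O(\lambda^{-1}\log\lambda)$.

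Put $\sigma=s/\lambda$. From $\|v_u\|_\infty\le m(u/2)/(\pi u)$ we obtain
$$\int_\sigma^s\|v_u\|_\infty\,du=O\big(\lambda^{-1}(\log\lambda)^2\big)=o(1).$$
By comparison,
$$(1-o(1))\,P_{s-\sigma}v_\sigma\le v_s\le P_{s-\sigma}v_\sigma .\tag{10}$$
It follows that $m(\sigma)\sim m(s)$ and that
$$\|v_s\|_2^2\le\frac{m(\sigma)^2}{4\pi(s-\sigma)}.$$
Hence $d(1/m)/d\lambda\le(1+o(1))/(4\pi)$, so that $m(s)\ge(4\pi-o(1))/\lambda$.

All but $O(\lambda^{-2})$ of the mass of $v_\sigma$ lies within distance $\sqrt{6\sigma\log\lambda}=o(\sqrt s)$ of the origin. The lower bound in (10) now gives
$$v_s(y\sqrt s)\ge(1-o(1))\,\frac{4\pi}{\lambda}\cdot\frac{e^{-|y|^2/2}}{2\pi s},$$
locally uniformly in $y$. ∎

### A.2 An Ornstein–Uhlenbeck Estimate

**Lemma A.2.** *Let $O$ be the stationary process with generator $\mathcal L=\frac12\Delta-\frac12\,y\cdot\nabla$. Let $g\ge0$ be smooth and compactly supported, and put $\bar g=\int g\,d\gamma$. For fixed $\lambda_0>0$, as $\Lambda\to\infty$,*
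$$\mathbb E\exp\Big(-\int_{\lambda_0}^\Lambda g(O_\lambda)\,\frac{d\lambda}\lambda\Big)=O(\Lambda^{-\bar g}).$$

*Proof.* We work in $L^2(\gamma)$, where $-\mathcal L$ has spectral gap $1/2$. Let $f$ have norm one, and let $a$ be the norm of $f-\int f\,d\gamma$. Then $|\langle f,(g-\bar g)f\rangle|\le3\|g\|_\infty a$, and so
$$\langle f,(\mathcal L-g/\lambda)f\rangle\le-\frac{a^2}2-\frac{\bar g}\lambda+\frac{3\|g\|_\infty a}\lambda\le-\frac{\bar g}\lambda+\frac{9\|g\|_\infty^2}{2\lambda^2}.$$

Define
$$f_\lambda(y)=\mathbb E\Big[\exp\Big(-\int_\lambda^\Lambda g(O_u)\,\frac{du}u\Big)\ \Big|\ O_\lambda=y\Big].$$
Then $f_\Lambda=1$ and $-\partial_\lambda f_\lambda=(\mathcal L-g/\lambda)f_\lambda$. The inequality above thus bounds $-\partial_\lambda\log\|f_\lambda\|_2$. Integrating it gives $\|f_{\lambda_0}\|_2\le C\Lambda^{-\bar g}$. The expectation in the statement equals $\int f_{\lambda_0}\,d\gamma$, which is at most $\|f_{\lambda_0}\|_2$. ∎

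## References

[1] R. Abraham. On the connected components of the support of super Brownian motion and of its exit measure. *Stochastic Process. Appl.* 60 (1995).

[2] T. Banakh, E. Jabłońska and W. Jabłoński. The continuity of additive and convex functions which are upper bounded on non-flat continua in $\mathbb R^n$. *Topol. Methods Nonlinear Anal.* 54 (2019).

[3] M. T. Barlow, S. N. Evans and E. A. Perkins. Collision local times and measure-valued processes. *Canad. J. Math.* 43 (1991).

[4] J. T. Chayes, L. Chayes and R. Durrett. Connectivity properties of Mandelbrot's percolation process. *Probab. Theory Related Fields* 77 (1988).

[5] D. A. Dawson, I. Iscoe and E. A. Perkins. Super-Brownian motion: path properties and hitting probabilities. *Probab. Theory Related Fields* 83 (1989).

[6] D. A. Dawson and E. A. Perkins. Historical processes. *Mem. Amer. Math. Soc.* 93, no. 454 (1991).

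[7] J.-F. Delmas. Path properties of superprocesses with a general branching mechanism. *Ann. Probab.* 27 (1999).

[8] J.-J. Duchamps and A. Lambert. Mutations on a random binary tree with measured boundary. *Ann. Appl. Probab.* 28 (2018). arXiv:1701.07698.

[9] V. A. Galaktionov, S. P. Kurdyumov and A. A. Samarskii. On asymptotic "eigenfunctions" of the Cauchy problem for a nonlinear parabolic equation. *Math. USSR-Sb.* 54 (1986).

[10] A. Gmira and L. Véron. Large time behaviour of the solutions of a semilinear parabolic equation in $\mathbb R^N$. *J. Differential Equations* 53 (1984).

[11] W. Hurewicz and H. Wallman. *Dimension Theory*. Princeton University Press, 1941.

[12] J.-F. Le Gall. *Spatial Branching Processes, Random Snakes and Partial Differential Equations*. Birkhäuser, 1999.

[13] E. A. Perkins. Dawson–Watanabe superprocesses and measure-valued diffusions. In *Lectures on Probability Theory and Statistics (Saint-Flour, 1999)*, Lecture Notes in Math. 1781. Springer, 2002.

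[14] E. A. Perkins and D. Sénizergues. Total disconnectedness and percolation for the supports of super-tree random measures. arXiv:2409.11841 (2024).

[15] L. Popovic. Asymptotic genealogy of a critical branching process. *Ann. Appl. Probab.* 14 (2004).

[16] R. Tribe. The connected components of the closed support of super Brownian motion. *Probab. Theory Related Fields* 89 (1991).

[17] L. Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. *Probab. Theory Related Fields* 118 (2000).
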